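\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Rl}{R_{\mathrm{lin}}}
\newcommand{\RAH}{R_{\mathrm{AH}}^{(m)}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\exu}{\overline{\mathrm{ex}}}
\newcommand{\exl}{\underline{\mathrm{ex}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hi}{\hat\imath}
\newcommand{\hj}{\hat\jmath}
\newcommand{\hk}{\hat k}

\title{Linear Codes Are Not Optimal in the Binary Modulo-sum Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the binary modulo-sum problem of K\"orner and Marton (KM), a decoder recovers the XOR of two separately encoded sources. It is the standard example of the advantage of linear codes over random codes, and its optimal sum rate is unknown for general sources. The schemes known to go below the Slepian-Wolf (SW) sum rate, namely KM coding and multi-letter Ahlswede-Han (AH) coding with parity auxiliaries, can all be implemented with linear encoders.

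We prove that linear codes are not optimal. On a nonempty open set of sources, the optimal sum rate is strictly smaller than the best sum rate of $\F_2$-linear encoders, whatever their block length and decoder. We also prove that, for every $m$, the $m$-letter AH bound is not tight, even when it is optimized over all auxiliary random variables. Both results are obtained from sources of low entropy. In a two-scale limit of such sources, we determine exactly the optimal sum rate, the optimal sum rate of linear codes, and the $m$-letter AH sum rate, and we find three different answers.
\end{abstract}

\section{Introduction}
Slepian and Wolf \cite{SW} showed that two correlated sources can be compressed separately at a sum rate equal to their joint entropy, and random binning suffices for this purpose. K\"orner and Marton \cite{KM} found that the picture changes when the decoder wants only the modulo-sum $Z=X\oplus Y$ of two binary sources. If both encoders apply the same linear map, the sum rate $2H(Z)$ is achievable, and it is optimal for symmetric sources. Their example started the study of structured codes in networks; e.g., see \cite{NG,KP}. For general asymmetric sources, the optimal sum rate has remained open.

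Ahlswede and Han \cite{AH} proposed a two-stage scheme, in which the encoders first describe auxiliary random variables and then apply KM coding. Sefidgaran, Gohari, and Aref \cite{SGA} conjectured that this scheme never goes below the smaller of the SW and KM sum rates. Kakishima and Watanabe \cite{KW} observed numerically that a multi-letter version does go below it, when the auxiliaries are parities of adjacent bits. Tsujino and Watanabe \cite{TW} proved that this construction improves upon SW coding whenever $H(Z)<\min\{H(X),H(Y)\}$, and thereby characterized the sources for which SW coding is optimal. They left open whether better auxiliaries exist and what the optimal rates are. On the converse side, Nair and Wang \cite{NW} gave a lower bound, together with conditions under which linear codes are optimal for weighted sum rates.

Two basic questions are left by these works. The first is whether linear codes always achieve the optimal sum rate. The SW, KM, and parity schemes are all linear, and the function to be computed is itself linear. Linear codes are known to be insufficient in network coding \cite{DFZ}, but we know of no such result for the modulo-sum problem. The second question is whether the AH bound, or its extension to some fixed number of letters, is tight. For one letter, a negative answer would follow from \cite{TW} if the conjecture of \cite{SGA} were proved.

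In this work, we answer both questions in the negative. We consider sources in which ones are rare, so that the problem becomes a form of set reconciliation \cite{MTZ}, with the symmetric difference recovered by a third party. For these sources we construct two nonlinear codes, and we prove converse bounds for linear codes, for finite-letter formulas, and for arbitrary codes. The bounds match in a two-scale limit. Without the second limit, they still determine the leading term of the saving over SW coding to within a factor of four.

In our analysis, we follow \cite{KW,TW} in applying AH coding to a long block with deterministic auxiliaries. The new ingredient is the choice of auxiliaries. The first code splits the address of each one into digits and records only the histogram of each digit. Such histograms are the outputs of the channel with intensity information of Chang and Wolf \cite{CW}, and a similar splitting is used in coded compressed sensing \cite{ACN}. The second code reduces the addresses modulo a subspace that depends on the observed word. Our converse conditions on parts of a common component of the sources, in the spirit of Wagner and Anantharam \cite{WA}. It also uses the concavity of entropy along sums of independent variables, which goes back to Kaimanovich and Vershik \cite{KV}.

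\section{Preparations}
We use the notation of \cite{CK}. In particular, $I(X\wedge Y)$ is the mutual information and $h(\cdot)$ is the binary entropy function. Logarithms are to the base 2, and $[N]=\{1,\ldots,N\}$.

Let $(X^n,Y^n)$ be i.i.d.\ according to a distribution $P$ on $\{0,1\}^2$, and let $Z^n=X^n\oplus Y^n$. A code consists of encoders $f_n,g_n$ on $\{0,1\}^n$ and a decoder that estimates $Z^n$ from $(f_n(X^n),g_n(Y^n))$. Its sum rate is $1/n$ times the logarithm of the number of message pairs. Let $R^*=R^*(P)$ be the infimum of the asymptotic sum rates of code sequences whose error probability tends to zero.

A code is \emph{linear} if $f_n(x)=G_1x$ and $g_n(y)=G_2y$ for matrices $G_1,G_2$ over $\F_2$. The two matrices may differ, and the decoder is arbitrary. Let $\Rl$ be the corresponding infimum over linear codes. By \cite{KM,Cs}, $\Rl$ is at most $R_{\mathrm{SW}}=H(X,Y)$ and at most $R_{\mathrm{KM}}=2H(Z)$.

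The following is the result of \cite{AH}, applied to blocks of $m$ letters.
\begin{proposition}\label{prop:AH}
For finite valued $U,V$ satisfying the Markov chain $U-X^m-Y^m-V$,
\begin{equation}\label{eq:AH}
R^*\le \frac1m\bigl[I(X^m,Y^m\wedge U,V)+2H(Z^m|U,V)\bigr].
\end{equation}
\end{proposition}
We write $\RAH$ for the infimum of the right-hand side over \emph{all} such $U,V$. If $U$ and $V$ are functions of $X^m$ and $Y^m$, respectively, the chain rule turns \eqref{eq:AH} into
\begin{equation}\label{eq:AHdet}
R^*\le H(X,Y)-\frac1m\bigl[H(X^m|Z^m,U,V)-H(Z^m|U,V)\bigr].
\end{equation}
If these functions are linear, then \eqref{eq:AHdet} also bounds $\Rl$. Indeed, the first stage is SW coding of $(U,V)$, which can be done with linear maps \cite{Cs}. In the second stage, both encoders apply the same linear SW code for $Z^m$ with side information $(U,V)$.

For comparison only, we recall the sum-rate case of \cite[Theorem 4]{NW}.
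\begin{proposition}\label{prop:NW}
$R^*\ge H(X,Y)+\min_{U-X-Y}[H(Z|U)-H(Y|U)]$, and the same holds with $X$ and $Y$ exchanged.
\end{proposition}

We now describe our sources. Fix $\eta>0$, and for $t\ge0$ let
\[
\pi_t=\tfrac12(1-e^{-2t\eta}),\qquad h_t=h(\pi_t).
\]
We say that a bit has \emph{intensity} $t$ if it equals one with probability $\pi_t$. The XOR of independent bits of intensities $t$ and $t'$ has intensity $t+t'$. The source with parameters $(s,a,b)$ is
\begin{equation}\label{eq:source}
X=S\oplus A,\qquad Y=S\oplus B,
\end{equation}
where $S,A,B$ are independent bits of intensities $s,a,b$. Thus $Z=A\oplus B$. The means of $(-1)^X$, $(-1)^Y$, and $(-1)^Z$ are $e^{-2(s+a)\eta}$, $e^{-2(s+b)\eta}$, and $e^{-2(a+b)\eta}$. Hence the sources with $s,a,b>0$ form an open set of distributions, on which $(s\eta,a\eta,b\eta)$ is a continuous function of $P$.

We let $\eta\to0$ with $(s,a,b)$ fixed. Up to $O(\eta^2)$, the probabilities $P(1,1)$, $P(1,0)$, and $P(0,1)$ are $s\eta$, $a\eta$, and $b\eta$. With $\Lambda=\eta\log(1/\eta)$, we have
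\[
h_t=t\Lambda+O(\eta),\qquad R_{\mathrm{SW}}=(s+a+b)\Lambda+O(\eta),\qquad R_{\mathrm{KM}}=2(a+b)\Lambda+O(\eta).
\]
By \cite{TW}, SW coding can be improved if and only if $s>\max\{a,b\}$. By symmetry we may take $a\ge b$. Unless stated otherwise, we therefore assume
\[
s>a\ge b>0,\qquad \Delta:=s-a .
\]

Taking a constant auxiliary shows that both bounds in Proposition \ref{prop:NW} are at most $(2a+b)\Lambda+O(\eta)$. We measure a sum rate $R$ by its excess over this value:
\[
\exu(R)=\limsup_{\eta\to0}\frac R\Lambda-(2a+b),\qquad
\exl(R)=\liminf_{\eta\to0}\frac R\Lambda-(2a+b).
\]
We write $\ex(R)$ when the two agree. For example, $\ex(R_{\mathrm{SW}})=\Delta$ and $\ex(R_{\mathrm{KM}})=b$.

\section{Main Result}
\subsection{Statement of Results}
Our first theorem determines the three sum rates when $a$ is large compared with $b$ and $\Delta$.
\begin{theorem}\label{thm:exact}
Fix $b>0$ and $\Delta>0$, and let $s=a+\Delta$. Then
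\begin{align}
\ex(\RAH)&=\min\{b,\Delta\}\quad\text{for every $m\geq1$ and every $a\ge b$},\label{eq:exAH}\\
\lim_{a\to\infty}\exl(\Rl)=\lim_{a\to\infty}\exu(\Rl)&=\min\{b,\Delta/2\},\label{eq:exlin}\\
\lim_{a\to\infty}\exl(R^*)=\lim_{a\to\infty}\exu(R^*)&=0.\label{eq:exopt}
\end{align}
\end{theorem}
For instance, let $\Delta=b$, so that SW and KM coding have the same leading term. In this limit, AH coding with a fixed number of letters saves nothing over SW coding. The best linear code saves $\Delta/2$, and the best code saves $\Delta$.

The next theorem applies to every ratio of the parameters.
\begin{theorem}\label{thm:general}
Let $s>a\ge b>0$ and $\kappa=\min\bigl\{s+b,\ \max\{a,\Delta\}+\max\{b,\Delta\}\bigr\}$. Then
\begin{gather}
\frac{b\Delta}{\kappa}\le\exl(R^*)\le\exu(R^*)\le\frac{(a+2b)\Delta}{s+2a+b},\label{eq:sandwich}\\
\exl(\Rl)\ge\min\{b,\Delta/2\}.\label{eq:linlower}
\end{gather}
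\end{theorem}
The upper bound in \eqref{eq:sandwich} is at most $3\Delta/4$. The saving over SW coding therefore lies between $\Delta\Lambda/4$ and $\Delta\Lambda$, up to $o(\Lambda)$. The lower bound is strictly stronger than Proposition \ref{prop:NW}. The upper bound is smaller than the right-hand side of \eqref{eq:linlower} exactly when
\begin{equation}\label{eq:range}
s>3b\qquad\text{and}\qquad \Delta<\frac{b(3a+b)}{a+b}.
\end{equation}
Table \ref{tab} gives two examples. In the second, KM coding is asymptotically the best linear code, but it is not the best code.

\begin{table}[h]
\centering
\caption{Sum rates in units of $\Lambda$ as $\eta\to0$}\label{tab}
\begin{tabular}{c|ccccc}
$(s,a,b)$ & $R_{\mathrm{SW}}$ & $R_{\mathrm{KM}}$ & $\RAH$ (any $m$) & $\Rl$ & $R^*$\\ \hline
$(2,1,1)$ & $4$ & $4$ & $4$ & at least $7/2$ & between $7/2$ and $18/5$\\
$(5,3,1)$ & $9$ & $8$ & $8$ & $8$ & between $37/5$ and $47/6$
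\end{tabular}
\end{table}

\begin{corollary}\label{cor}
There is a nonempty open set of binary sources on which $R^*<\Rl$. For every $m$, there is a nonempty open set of binary sources on which $R^*<\RAH$.
\end{corollary}
The parity auxiliaries of \cite{KW,TW} are linear. On the first open set, they are therefore suboptimal even after optimizing their block length.

The failure of AH coding is shared by a large class of formulas. Fix integers $m,J$ and real numbers $c_1,\ldots,c_J$. Let $\mathcal W$ be any family, not depending on $P$, of $J$-tuples of channels from $\{0,1\}^m\times\{0,1\}^m$ to finite sets. Denote the channel outputs by $W_1,\ldots,W_J$, and define
\begin{equation}\label{eq:formula}
\Phi(P)=\inf_{\mathcal W}\sum_{j=1}^Jc_j\,I(X^m,Y^m\wedge W_j).
\end{equation}
No cardinality bound is imposed. The quantity $\RAH$ has this form, with $W_1=(U,V,Z^m)$, $W_2=(U,V)$, $c_1=2/m$, and $c_2=-1/m$.
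\begin{theorem}\label{thm:formula}
If $\Phi(P)\ge R^*(P)$ for every binary source $P$, then the sources \eqref{eq:source} satisfy
\[
\Phi\ge\min\{R_{\mathrm{SW}},R_{\mathrm{KM}}\}-O(\eta).
\]
Consequently, $R^*$ is not given by any formula of the form \eqref{eq:formula}.
\end{theorem}
Thus the conjecture of \cite{SGA} holds to leading order for these sources, and so does its extension to any fixed number of letters.

\subsection{Proof}
We first reduce achievability to a problem about uniformly distributed addresses. Fix a real number $\lambda>0$ and an integer $Q\ge2$. Put $\ell=\log(1/\eta)$ and
\[
r=\Bigl\lfloor\frac{\ell-\sqrt\ell}{\log Q}\Bigr\rfloor,\qquad M=Q^r,\qquad N=\Bigl\lceil\frac{\lambda}{M\eta}\Bigr\rceil,\qquad m=NM.
\]
As $\eta\to0$,
\begin{equation}\label{eq:scales}
\frac{\log M}{\ell}\to1,\qquad N\to\infty,\qquad \log N=O(\sqrt\ell),\qquad m\eta\to\lambda .
\end{equation}
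Divide a block of length $m$ into $N$ \emph{cells} of $M$ positions. The \emph{address} of a position is its index within its cell. A word with at most one nonzero entry in each cell is specified by the set $\cI\subseteq[N]$ of occupied cells and the addresses $\xi_\cI\in[M]^\cI$. For a function $\varphi$ on $\{0,1\}^m$, we write $\varphi_\cI(\xi_\cI)$ for its value on this word.

Let $\cS,\cA,\cB$ be disjoint subsets of $[N]$, and let the addresses $\xi_\cS,\xi_\cA,\xi_\cB$ be independent and uniform. With $U=\varphi_{\cS\cup\cA}(\xi_\cS,\xi_\cA)$ and $V=\varphi_{\cS\cup\cB}(\xi_\cS,\xi_\cB)$, define
\begin{equation}\label{eq:Gamma}
\Gamma(\cS,\cA,\cB)=H(\xi_\cS|\xi_\cA,\xi_\cB,U,V)-H(\xi_\cA,\xi_\cB|U,V).
\end{equation}
The first term is the uncertainty left in the common ones, which the decoder does not need. The second is the uncertainty left in the ones that it does need. Throughout, $(i,j,k)$ denotes $(|\cS|,|\cA|,|\cB|)$, and $\hi,\hj,\hk$ are independent Poisson variables with means $\lambda s,\lambda a,\lambda b$.

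\begin{lemma}\label{lem:cell}
Let $\gamma$ be a function, not depending on $\eta$, with $|\gamma(i,j,k)|\le i+j+k$. Suppose that for every sufficiently small $\eta$ there is a $\varphi$ such that $\Gamma(\cS,\cA,\cB)\ge\gamma(i,j,k)\log M$ for all disjoint $\cS,\cA,\cB$. Then
\[
\exu(R^*)\le\Delta-\frac1\lambda\,\E\gamma(\hi,\hj,\hk).
\]
If the maps $\varphi$ are linear, the same bound holds for $\Rl$.
\end{lemma}
The proof is in Appendix \ref{app:cell}.

For the first construction, view an address as a string of $r$ digits in $[Q]$. The \emph{histogram code} maps a word to an $r\times Q$ array. Its $(p,q)$ entry is the number of ones in the word whose address has $p$-th digit $q$. The \emph{parity code} reduces this array modulo two, and it is linear.

Both codes forget which digit belongs to which cell. This hides about $\log a$ bits of each digit in $\cS$ and in $\cA$, which gives a net gain because $\cS$ is larger on average. The few digits in $\cB$ can be found where the second array exceeds the first. Modulo two, a collision between digits in $\cS$ and $\cA$ looks the same as a digit in $\cB$. For this reason we use $Q\approx a^2$ in the parity code, while $Q\approx a\log a$ suffices in the histogram code.

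\begin{lemma}\label{lem:hist}
Fix $b$ and $\Delta$, and let $\lambda=1$. Consider the histogram code with $Q=\lceil a\log a\rceil$, or the parity code with $Q=\lceil a^2\rceil$. In both cases $\gamma=\Gamma/\log M$ depends only on $(i,j,k)$ and $Q$, and as $a\to\infty$,
\[
\E\gamma(\hi,\hj,\hk)\ge\frac{\Delta\log a-O(1)}{\log Q}.
\]
\end{lemma}
The proof is in Appendix \ref{app:hist}.

The second construction attaches one hidden field element to each pair of occupied cells. The hidden information then grows quadratically with the number of cells.
\begin{lemma}\label{lem:graph}
Let $K,L$ be positive integers, $Q=2^K$, and $d(t)=\max\{0,\binom t2-Lt\}$. For every sufficiently small $\eta$, there is a $\varphi$ such that
\[
\Gamma(\cS,\cA,\cB)\ge\frac{d(i)-d(j)-d(k)}{K}\log M\qquad\text{whenever}\quad \frac i2+j+k\le K+L .
\]
\end{lemma}
The construction and the proof are in Appendix \ref{app:graph}.

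The converse bounds hold for every $\eta>0$.
\begin{lemma}\label{lem:conv}
Let $\omega=h_a+h_b-h_{a+b}$, which is $O(\eta)$. If $s>a\ge b>0$, then
\begin{align}
R^*&\ge2h_a+h_b+\frac\Delta\kappa\,h_b-3\omega,\label{eq:conv1}\\
\Rl&\ge2h_a+h_b+\min\Bigl\{1,\frac\Delta{2b}\Bigr\}h_b-3\omega.\label{eq:conv2}
\end{align}
If $b=0$ and $s,a>0$ are arbitrary, then
\begin{equation}\label{eq:conv3}
R^*\ge\bigl(1+\min\{1,s/a\}\bigr)h_a .
\end{equation}
\end{lemma}
The proof is in Appendix \ref{app:conv}.

Finally, mutual information is nearly affine in the input distribution, uniformly over channels.
\begin{lemma}\label{lem:affine}
Let $I(\mu)$ be the mutual information across an arbitrary channel with $4^m$ inputs and input distribution $\mu$. If $\delta=\frac12\|\mu-\mu'\|_1$, then
\[
|I(\mu)-I(\mu')|\le 2m\delta+h(\delta),\qquad
0\le I\Bigl(\frac{\mu+\mu'}2\Bigr)-\frac{I(\mu)+I(\mu')}2\le\delta .
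\]
\end{lemma}
The proof is in Appendix \ref{app:affine}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The two lower bounds follow by dividing \eqref{eq:conv1} and \eqref{eq:conv2} by $\Lambda$.

For the upper bound, fix $\delta>0$ and set
\[
L=\Bigl\lceil\frac{\lambda b}2\Bigr\rceil,\qquad K=\Bigl\lceil\lambda\Bigl(\frac{s+2a+b}2+\delta\Bigr)\Bigr\rceil .
\]
Let $\gamma=(d(i)-d(j)-d(k))/K$ if $i/2+j+k\le K+L$, and let $\gamma=-(j+k)$ otherwise. Since $d(t)\le Kt$ for $t\le2(K+L)$, we have $|\gamma|\le i+j+k$. Lemma \ref{lem:graph} and the trivial bound $\Gamma\ge-(j+k)\log M$ show that Lemma \ref{lem:cell} applies for each fixed $\lambda$.

Now let $\lambda\to\infty$. Then $(\hi,\hj,\hk)/\lambda\to(s,a,b)$ in mean square, and $(K+L)/\lambda\to s/2+a+b+\delta$. Hence $\hi/2+\hj+\hk\le K+L$ with probability tending to one. Moreover, $d(\hi)/\lambda^2$, $d(\hj)/\lambda^2$, and $d(\hk)/\lambda^2$ tend in probability to $s(s-b)/2$, $a(a-b)/2$, and $0$. The variables $\gamma(\hi,\hj,\hk)/\lambda$ have bounded second moments, so
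\[
\frac1\lambda\E\gamma(\hi,\hj,\hk)\to\frac{s(s-b)-a(a-b)}{s+2a+b+2\delta}=\frac{\Delta(s+a-b)}{s+2a+b+2\delta}.
\]
Subtracting this from $\Delta$ and letting $\delta\to0$ gives the upper bound in \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Put $s_1=sa/(a+b)$ and $s_2=sb/(a+b)$. Let $P$, $P_1$, and $P_2$ be the sources with parameters $(s,a,b)$, $(2s_1,2a,0)$, and $(2s_2,0,2b)$, all with the same $\eta$. They coincide at $\eta=0$, and their first-order terms in $\eta$ are linear in the parameters. For fixed $m$, it follows that
\[
\|P_1^m-P_2^m\|_1=O(\eta),\qquad \bigl\|P^m-\tfrac12(P_1^m+P_2^m)\bigr\|_1=O(\eta^2).
\]
By Lemma \ref{lem:affine}, each mutual information in \eqref{eq:formula} under $P$ equals the average of its values under $P_1$ and $P_2$, up to $O(\eta)$. This error is uniform over $\mathcal W$. Therefore
\begin{align*}
\Phi(P)&\ge\tfrac12\bigl[\Phi(P_1)+\Phi(P_2)\bigr]-O(\eta)
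\ge\tfrac12\bigl[R^*(P_1)+R^*(P_2)\bigr]-O(\eta)\\
&\ge\bigl(a+\min\{a,s_1\}+b+\min\{b,s_2\}\bigr)\Lambda-O(\eta)\\
&=\bigl(a+b+\min\{a+b,s\}\bigr)\Lambda-O(\eta).
\end{align*}
The third inequality is \eqref{eq:conv3}, with the encoders exchanged for $P_2$. The last line equals $\min\{R_{\mathrm{SW}},R_{\mathrm{KM}}\}-O(\eta)$.

For $(s,a,b)=(2,1,1)$ this gives $\Phi\ge4\Lambda-O(\eta)$, whereas $R^*\le(18/5+o(1))\Lambda$ by Theorem \ref{thm:general}. Hence $\Phi\ne R^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Constant auxiliaries and the choice $(U,V)=(X^m,Y^m)$ show that $\RAH\le\min\{R_{\mathrm{SW}},R_{\mathrm{KM}}\}$. Together with Theorem \ref{thm:formula}, this proves \eqref{eq:exAH}.

The function $\gamma$ in Lemma \ref{lem:hist} satisfies $|\gamma|\le i+j+k$ by \eqref{eq:Gamma}. Lemmas \ref{lem:cell} and \ref{lem:hist} therefore give
\[
\exu(R^*)\le O\Bigl(\frac{\log\log a}{\log a}\Bigr),\qquad \exu(\Rl)\le\frac\Delta2+O\Bigl(\frac1{\log a}\Bigr).
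\]
KM coding gives $\exu(\Rl)\le b$. The matching lower bounds are in \eqref{eq:sandwich} and \eqref{eq:linlower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $(s,a,b)=(5,3,1)$ and a sufficiently small $\eta$. By the proof of Theorem \ref{thm:general}, there are fixed auxiliary functions for which the right-hand side of \eqref{eq:AHdet} is strictly smaller than that of \eqref{eq:conv2}. Both expressions are continuous in $P$, so $R^*<\Rl$ in a neighborhood of this source. The same argument applies to $\RAH$, by \eqref{eq:exAH} and because $\RAH$ is continuous in $P$ by Lemma \ref{lem:affine}.
\end{proof}

\section{Conclusion}
We showed that the optimal sum rate of the binary modulo-sum problem is in general achieved neither by linear codes nor by AH coding with a fixed number of letters. In a two-scale low-entropy limit, we determined the optimal sum rate and the exact loss of both classes. The histogram code that attains the optimum there is additive over the integers. Thus an algebraic structure different from that of the target function can do strictly better than the matching one.

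Several questions remain open. We have not determined the rate region of a fixed asymmetric source, and our open sets consist of sources with very small entropy. It would be useful to know whether linear codes also fail for sources of moderate entropy. Within the low-entropy regime, the gap in \eqref{eq:sandwich} remains to be closed. Finally, Theorem \ref{thm:formula} does not cover formulas that involve a maximum of several expressions, so it does not exclude every kind of single-letter characterization.

\appendix
\subsection{Proof of Lemma \ref{lem:cell}}\label{app:cell}
We apply \eqref{eq:AHdet} with $U=\varphi(X^m)$ and $V=\varphi(Y^m)$. Let $T_S,T_A,T_B$ be the Hamming weights of $S^m,A^m,B^m$, and let $T$ be their sum. These weights are independent binomial variables, and by \eqref{eq:scales} they converge in law to $(\hi,\hj,\hk)$. Also $\E T^2=O(1)$, and hence $H(T)=O(1)$.

Call the block \emph{clean} if no cell contains two of these $T$ ones. By the union bound, the block fails to be clean with probability at most $NM^2(\pi_s+\pi_a+\pi_b)^2=O(1/N)$.

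On a clean block, let $C=(\cS,\cA,\cB)$ list the cells occupied by $S^m,A^m,B^m$. Otherwise, let $C=*$. Then
\[
H(C)\le1+H(T)+\E[T]\log(3N)=o(\ell).
\]
Given $C=c\ne*$, the addresses are independent and uniform, and $U,V$ are as in \eqref{eq:Gamma}. Since $Z^m$ is a function of $(A^m,B^m)$,
\begin{align*}
H(X^m|Z^m,U,V)&\ge H(X^m|A^m,B^m,U,V,C)\ge\sum_{c\ne*}\Pr\{C=c\}\,H(\xi_\cS|\xi_\cA,\xi_\cB,U,V,C=c),\\
H(Z^m|U,V)&\le H(C)+\sum_{c\ne*}\Pr\{C=c\}\,H(\xi_\cA,\xi_\cB|U,V,C=c)+\Pr\{C=*\}\,H(Z^m|C=*).
\end{align*}
The word $Z^m$ has weight at most $T$, so the last term is at most
\[
H(T)+\E\bigl[T\bm1\{C=*\}\bigr]\log(m+1).
\]
This is $o(\ell)$ by the Cauchy-Schwarz inequality. Consequently,
\begin{align*}
H(X^m|Z^m,U,V)-H(Z^m|U,V)&\ge\E\bigl[\gamma(T_S,T_A,T_B)\bm1\{C\ne*\}\bigr]\log M-o(\ell)\\
&=\bigl(\E\gamma(\hi,\hj,\hk)+o(1)\bigr)\ell,
\end{align*}
where the expectation converges because $|\gamma|\le T$ and $\E T^2=O(1)$. Since $\ell/m=(1+o(1))\Lambda/\lambda$ and $\ex(R_{\mathrm{SW}})=\Delta$, the claim follows from \eqref{eq:AHdet}. For linear $\varphi$, \eqref{eq:AHdet} also bounds $\Rl$. \qed

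\subsection{Proof of Lemma \ref{lem:hist}}\label{app:hist}
The $r$ digits are independent and are processed separately. Hence $\Gamma=r\Gamma_1$ and $\gamma=\Gamma_1/\log Q$, where $\Gamma_1$ is the quantity \eqref{eq:Gamma} for a single digit. In this proof, $\xi_\cS,\xi_\cA,\xi_\cB$ are lists of $i,j,k$ independent uniform symbols in $[Q]$.

Let $T(\cdot)$ be the histogram of a list, taken in $\mathbb Z^Q$ or in $\F_2^Q$ according to the code. Then
\[
U=T(\xi_\cS)+T(\xi_\cA),\qquad V=T(\xi_\cS)+T(\xi_\cB).
\]
For independent uniform symbols $\xi_1,\xi_2,\ldots$, define $F(t)=H(\xi_1,\ldots,\xi_t|T(\xi_1,\ldots,\xi_t))$. Given $\xi_\cB$, the pair $(U,V)$ is equivalent to $(T(\xi_\cS),T(\xi_\cA))$. Therefore
\begin{equation}\label{eq:G1}
\Gamma_1=F(i)-F(j)-H(\xi_\cB|U,V).
\end{equation}

We first bound the contribution of $F(i)-F(j)$. By the chain rule,
\[
F(t+1)-F(t)=H(\xi_{t+1}|T(\xi_1,\ldots,\xi_{t+1})).
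\]
Conditioning on the integer histogram can only decrease this entropy. Given the integer histogram, a symbol of multiplicity $\nu$ has probability $\nu/(t+1)$. The multiplicity $\nu$ of $\xi_{t+1}$ has mean $1+t/Q$, so Jensen's inequality gives
\[
F(t+1)-F(t)\ge\E\log\frac{t+1}{\nu}\ge-\log\Bigl(\frac1{t+1}+\frac1Q\Bigr).
\]
Let $\hat t$ be Poisson with mean $x\ge a$. Then $\E[1/(\hat t+1)]\le1/x$, and $Q\ge a$ for large $a$. Using Jensen's inequality again,
\[
\frac{d}{dx}\E F(\hat t)=\E\bigl[F(\hat t+1)-F(\hat t)\bigr]\ge-\log\Bigl(\frac1x+\frac1Q\Bigr)\ge\log a-1 .
\]
Integrating from $a$ to $s$ yields
\begin{equation}\label{eq:gain}
\E F(\hi)-\E F(\hj)\ge\Delta(\log a-1).
\end{equation}

We next bound $H(\xi_\cB|U,V)$. Let $\mathcal D=\{q\in[Q]:V_q>U_q\}$, where parities are read as the integers $0$ and $1$. For the histogram code, every element of $\mathcal D$ occurs in $\xi_\cB$, so $|\mathcal D|\le k$. For the parity code, an element of $\mathcal D$ that does not occur in $\xi_\cB$ must occur in both $\xi_\cS$ and $\xi_\cA$, so $\E|\mathcal D|\le k+ij/Q$.

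In both codes, a symbol $\xi$ of the list $\xi_\cB$ belongs to $\mathcal D$ unless it coincides with one of the other $i+j+k-1$ symbols. Conditioning on whether $\xi\in\mathcal D$, we obtain
\[
H(\xi|U,V)\le1+\E\log(1+|\mathcal D|)+\frac{i+j+k}Q\log Q\le1+2\E|\mathcal D|+\frac{i+j+k}Q\log Q .
\]
Thus
\[
H(\xi_\cB|U,V)\le k\Bigl(1+2k+\frac{i+j+k}Q\log Q+\frac{2ij}Q\Bigr),
\]
and the last summand is absent for the histogram code.

Substitute $(\hi,\hj,\hk)$ and take expectations. The moments of $\hk$ do not depend on $a$. For both choices of $Q$ we have $a(\log Q)/Q=O(1)$, and for the parity code we also have $sa/Q=O(1)$. The expectation is therefore $O(1)$. Together with \eqref{eq:G1} and \eqref{eq:gain}, this proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:graph}}\label{app:graph}
Let $\F$ be the field with $2^r$ elements, and identify $[M]$ with $\F^K$. For each ordered pair $(p,q)$ of distinct cells, we will choose vectors $\alpha_{pq}\in\F^K$ and $\beta_{pq}\in\F^L$. For $\cI\subseteq[N]$, consider assignments $e$ of a scalar $e_{pq}=e_{qp}\in\F$ to each unordered pair in $\cI$. Define the subspaces
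\begin{align*}
\mathcal E(\cI)&=\Bigl\{e:\sum_{q\in\cI\setminus\{p\}}e_{pq}\beta_{pq}=0\ \text{ for all }p\in\cI\Bigr\},\\
\mathcal C(\cI)&=\Bigl\{\Bigl(\sum_{q\in\cI\setminus\{p\}}e_{pq}\alpha_{pq}\Bigr)_{p\in\cI}:e\in\mathcal E(\cI)\Bigr\}\subseteq(\F^K)^\cI .
\end{align*}
Let $\varphi_\cI(\xi_\cI)$ be the coset $\xi_\cI+\mathcal C(\cI)$. On words with two ones in some cell, let $\varphi$ be constant.

Call $(\cS,\cA,\cB)$ \emph{admissible} if $i/2+j+k\le K+L$. We claim that the vectors can be chosen so that every admissible triple has the following two properties.
\begin{enumerate}
\item[(G1)] Let $\cI=\cS\cup\cA\cup\cB$, and let $e$ assign scalars to the pairs in $\cI$ that meet $\cS$. If $\sum_{q\in\cI\setminus\{p\}}e_{pq}(\alpha_{pq},\beta_{pq})=0$ for all $p\in\cS$, then $e=0$.
\item[(G2)] $\dim\mathcal E(\cA)=d(j)$ and $\dim\mathcal E(\cB)=d(k)$.
\end{enumerate}
These properties state that three matrices have full rank. We first show that each matrix has full rank for some choice of the vectors.

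In a set of $t$ cells, each pair can be given to one of its two members so that every cell receives $\lfloor(t-1)/2\rfloor$ or $\lceil(t-1)/2\rceil$ pairs. To do so, place the cells evenly on a circle and give each pair to the starting point of its shorter clockwise arc, breaking ties arbitrarily.

For (G1), distribute the pairs within $\cS$ in this way, and give every other pair to its member in $\cS$. Each $p\in\cS$ receives at most $i/2+j+k\le K+L$ pairs. Let $(\alpha_{pq},\beta_{pq})$ be distinct unit vectors of $\F^{K+L}$ on the pairs received by $p$, and zero on the others. Then (G1) holds.

For (G2), distribute the pairs of a set of size $t$ in the same way. If $t-1\le2L$, each cell receives at most $L$ pairs. Choosing distinct unit vectors $\beta_{pq}$ on them, and zero otherwise, gives $\mathcal E=\{0\}$. If $t-1\ge2L$, each cell receives at least $L$ pairs. Choosing the $L$ unit vectors on $L$ of them, and zero otherwise, makes the $Lt$ constraints independent. In both cases the dimension is $d(t)$.

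Each of the three matrices thus has a maximal minor that is a nonzero polynomial in the entries of the vectors. Its degree is bounded in terms of $K$ and $L$. The number of admissible triples is at most $(3N+1)^{2(K+L)}=2^{O(\sqrt\ell)}$, while $|\F|=2^{(1+o(1))\ell/K}$. For small $\eta$, the product of all these minors is a nonzero polynomial of degree less than $|\F|$. It is therefore nonzero at some point, which proves the claim.

Now fix an admissible triple. The pair $(U,V)$ is an $\F$-linear function of the uniform vector $(\xi_\cS,\xi_\cA,\xi_\cB)$, with kernel
\[
\mathcal K=\{(z_\cS,z_\cA,z_\cB):(z_\cS,z_\cA)\in\mathcal C(\cS\cup\cA),\ (z_\cS,z_\cB)\in\mathcal C(\cS\cup\cB)\}.
\]
Given $(U,V)$, the addresses are uniform on a coset of $\mathcal K$.

An element of $\mathcal E(\cS)$, extended by zero, belongs to both $\mathcal E(\cS\cup\cA)$ and $\mathcal E(\cS\cup\cB)$. Hence $\mathcal K$ contains $\mathcal C(\cS)\times\{0\}\times\{0\}$. By (G1), the map from $\mathcal E(\cS)$ onto $\mathcal C(\cS)$ is injective, and $\dim\mathcal E(\cS)\ge d(i)$ by counting constraints. Therefore
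\begin{equation}\label{eq:gS}
H(\xi_\cS|\xi_\cA,\xi_\cB,U,V)\ge d(i)\log|\F| .
\end{equation}

Next, let $z\in\mathcal K$ arise from $e\in\mathcal E(\cS\cup\cA)$ and $e'\in\mathcal E(\cS\cup\cB)$, and extend both by zero. At each $p\in\cS$, the $\alpha$-sums of $e$ and $e'$ both equal $z_p$, and their $\beta$-sums both vanish. By (G1), $e-e'$ vanishes on all pairs that meet $\cS$. In particular, $e$ vanishes on the pairs between $\cS$ and $\cA$, and $e'$ vanishes on the pairs between $\cS$ and $\cB$. It follows that $z_\cA\in\mathcal C(\cA)$ and $z_\cB\in\mathcal C(\cB)$. By (G2),
\begin{equation}\label{eq:gAB}
H(\xi_\cA,\xi_\cB|U,V)\le\bigl(d(j)+d(k)\bigr)\log|\F| .
\end{equation}
Since $\log|\F|=(\log M)/K$, the lemma follows from \eqref{eq:gS} and \eqref{eq:gAB}. \qed

\subsection{Proof of Lemma \ref{lem:conv}}\label{app:conv}
Consider a sequence of codes with vanishing error probability. Bold letters denote i.i.d.\ sequences of length $n$, and $\bm N_t$ denotes such a sequence of intensity $t$. Whenever we split a sequence into an XOR of parts, the parts are independent.

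Let $U=f_n(\bm X)$ and $V=g_n(\bm Y)$. The sum rate is at least $H(U,V)/n$. By Fano's inequality,
\[
\omega_n:=\frac1nH(\bm A,\bm B|U,V)\le H(A,B|Z)+\frac1nH(\bm Z|U,V)=\omega+o(1).
\]

\subsubsection{Basic inequalities}
Define three continuous functions by leaving a part of intensity $t$ unknown:
\begin{align*}
u(t)&=\tfrac1nH(U|\bm X'), &&\bm X=\bm N_t\oplus\bm X', &&0\le t\le s+a,\\
v(t)&=\tfrac1nH(V|\bm Y'), &&\bm Y=\bm N_t\oplus\bm Y', &&0\le t\le s+b,\\
w(t)&=\tfrac1nH(U,V|\bm S',\bm A,\bm B), &&\bm S=\bm N_t\oplus\bm S', &&0\le t\le s.
\end{align*}
All three vanish at $t=0$, and $w(t)\le h_t$.

Write $\bm X=\bm N_t\oplus\bm N\oplus\bm X''$, where $\bm N$ has intensity $\tau$. Since $U$ depends on the parts only through their XOR,
\[
n\bigl[u(t+\tau)-u(t)\bigr]=I(\bm N\wedge U|\bm X'').
\]
Increasing $t$ removes from the conditioning a part of $\bm X''$. This part is independent of $\bm N$ and of the rest of $\bm X''$, so the mutual information cannot increase. Hence $u$ is nondecreasing and concave, and so is $v$.

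If $t+\tau\le s$, we can split $\bm S=\bm N_t\oplus\bm N\oplus\bm S''$ and obtain
\begin{equation}\label{eq:incr}
w(t+\tau)-w(t)=\tfrac1nI(\bm N\wedge U,V|\bm S'',\bm A,\bm B)\ge\max\{u(t+\tau)-u(t),\,v(t+\tau)-v(t)\}.
\end{equation}
In particular, $u\le w$ and $v\le w$ on $[0,s]$.

For $\bm S=\bm N_t\oplus\bm S'$, we have $H(U|\bm S')=nu(t+a)$ and $H(V|\bm S')=nv(t+b)$. Therefore
\begin{equation}\label{eq:key}
u(t+a)+v(t+b)\ge\tfrac1nH(U,V|\bm S')=w(t)+\tfrac1nI(\bm A,\bm B\wedge U,V|\bm S')\ge w(t)+h_a+h_b-\omega_n .
\end{equation}
At $t=s$, the last two steps give
\begin{equation}\label{eq:rate}
\tfrac1nH(U,V)\ge w(s)+h_a+h_b-\omega_n .
\end{equation}
We also have
\begin{equation}\label{eq:ua}
u(a)=\tfrac1nH(U|\bm S)=\tfrac1nI(\bm A\wedge U,V|\bm S,\bm B)\ge h_a-\omega_n .
\end{equation}

If $b=0$, then $\omega=0$, and $w(s)\ge u(s)\ge\min\{1,s/a\}u(a)$ by monotonicity and concavity. Thus \eqref{eq:rate} and \eqref{eq:ua} prove \eqref{eq:conv3}.

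From now on, let $s>a\ge b>0$ and $D=w(s)-w(a)$. Since $w(a)\ge u(a)$, \eqref{eq:rate} and \eqref{eq:ua} give
\begin{equation}\label{eq:D}
\tfrac1nH(U,V)\ge2h_a+h_b+D-2\omega_n .
\end{equation}
It remains to bound $D$ from below.

\subsubsection{Arbitrary codes}
Let $\mu=D/\Delta$. For $0\le x\le s$,
\begin{equation}\label{eq:extrap}
u(a+x)\le w(a)+\max\{x,\Delta\}\mu .
\end{equation}
For $x\le\Delta$, this follows from $u(a+x)\le u(s)\le w(s)$. For $x>\Delta$, concavity and \eqref{eq:incr} show that the slope of $u$ beyond $s$ is at most $(u(s)-u(a))/\Delta\le\mu$. The bound \eqref{eq:extrap} also holds for $v$, on its domain.

Substitute these bounds into \eqref{eq:key}, first at $t=a$ and then at $t=s$, and use $w(a)\le h_a$. We obtain
\[
\bigl(\max\{a,\Delta\}+\max\{b,\Delta\}\bigr)\mu\ge h_b-\omega_n,\qquad (\Delta+a+b)\mu\ge h_b-\omega_n .
\]
Hence $D\ge(\Delta/\kappa)(h_b-\omega_n)$. Since $\Delta\le\kappa$, \eqref{eq:conv1} follows from \eqref{eq:D}.

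\subsubsection{Linear codes}
Let $U=G_1\bm X$ and $V=G_2\bm Y$, and let $G$ be the matrix obtained by stacking $G_1$ and $G_2$. Since
\[
G_2\bm X=V\oplus G_2\bm Z,\qquad G_1\bm Y=U\oplus G_1\bm Z,
\]
the pair $(G\bm X,G\bm Y)$ is a function of $(U,V,\bm Z)$. Replacing $(U,V)$ by this pair thus increases $H(U,V)$ by at most $o(n)$, and it does not increase $\omega_n$. We may therefore assume that $U=G\bm X$ and $V=G\bm Y$. Then $u$, $v$, and $w$ are all restrictions of the nondecreasing concave function $\rho(t)=H(G\bm N_t)/n$.

The pair $(U,V)$ is equivalent to $(G(\bm S\oplus\bm B),G(\bm A\oplus\bm B))$, and these two variables are conditionally independent given $\bm B$. Hence
\begin{align*}
h_b-\omega_n\le\tfrac1nI(\bm B\wedge U,V)&\le\tfrac1nI\bigl(\bm B\wedge G(\bm S\oplus\bm B)\bigr)+\tfrac1nI\bigl(\bm B\wedge G(\bm A\oplus\bm B)\bigr)\\
&=\rho(s+b)-\rho(s)+\rho(a+b)-\rho(a).
\end{align*}
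Let $\nu$ be the slope of a supporting line of $\rho$ at $s$, so that $0\le\nu\le D/\Delta$. Then
\[
\rho(s+b)\le\rho(s)+b\nu,\qquad \rho(a+b)\le\rho(s)+(b-\Delta)\nu .
\]
Consequently,
\[
h_b-\omega_n\le D+(2b-\Delta)\nu\le\max\Bigl\{1,\frac{2b}\Delta\Bigr\}D .
\]
Together with \eqref{eq:D}, this proves \eqref{eq:conv2}. \qed

\subsection{Proof of Lemma \ref{lem:affine}}\label{app:affine}
Suppose that the input is drawn from $\mu_T$, where $T$ is a random index, and let $W$ be the output. By the chain rule,
\begin{equation}\label{eq:mix}
I(\E\mu_T)=\E I(\mu_T)+I(T\wedge W).
\end{equation}
There are distributions $\mu_0,\mu_1,\mu_1'$ such that $\mu=(1-\delta)\mu_0+\delta\mu_1$ and $\mu'=(1-\delta)\mu_0+\delta\mu_1'$. Apply \eqref{eq:mix} to these two mixtures. The terms $I(\mu_1)$ and $I(\mu_1')$ lie in $[0,2m]$, and each term $I(T\wedge W)$ lies in $[0,h(\delta)]$. This proves the first inequality.

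For the second, let $T$ select $\mu$ or $\mu'$ with equal probability. With probability $1-\delta$, independently of $T$, the input is drawn from $\mu_0$ and carries no information about $T$. Hence $0\le I(T\wedge W)\le\delta H(T)=\delta$, and \eqref{eq:mix} gives the claim. \qed

\end{document}
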